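\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Veff}{V_{\rm eff}}
\newcommand{\heff}{h_{\rm eff}}
\newcommand{\Eint}{E_{\rm int}}
\newcommand{\nb}{\overline{n}}

\title{\Large\bf Exact Hall viscosity of lowest Landau level superfluids\\ and its measurement from density images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rotating Bose gas can condense into a single lowest Landau level (LLL) orbital, shaped as a ring or a strip. These LLL superfluids have been proposed as a setting for observing Hall viscosity, but their theory has been confined to the LLL limit and gives no way to measure its value. We remove both limitations. We derive an exact identity that gives the Hall viscosity of a gas in any circular trap, at any frequency, from density images taken under a rotating deformation. It holds for arbitrary interactions and Landau level mixing. We then prove that the ring and the strip are ground states under explicit conditions, which allow the cyclotron, trap and interaction energies to be comparable. For a ring in a fixed trap, the Hall viscosity per particle is exactly quantized at large finite particle number. For a strip, where an earlier estimate diverged, it is finite, is determined by the width of the cloud, and tends to $\hbar/4$ in the LLL limit. We also show that two previously proposed signatures, the rotation of vortex dipoles and a shift of the sound speed, are absent from the effective action put forward for these states.
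\end{abstract}

\tableofcontents

\section{Introduction}

Hall viscosity, $\eta_H$, is the part of a fluid's stress response that is odd under time reversal and does no work~\cite{ASZ}. In gapped quantum fluids it measures the orbital spin per particle~\cite{Read}. It has been detected in graphene and in colloidal fluids~\cite{Exp}, and much effort has gone into finding a probe suited to quantum gases. With translation invariance, it can be extracted from the wave-vector expansion of the conductivity or of the density response~\cite{HS,BGR,Huang}. For finite droplets, Nardin \emph{et al.}~\cite{Nardin} recently proposed using the circular dichroism of a modulated metric or a rotating saddle potential. They obtain the Landau-orbit viscosity of noninteracting fermions and leave interacting systems open.

Rotating Bose-Einstein condensates (BECs) can now be squeezed into one LLL orbital~\cite{MIT}. Musser, Goldman and Senthil (MGS)~\cite{MGS} named such states LLL superfluids and studied their Hall viscosity. For a ring-shaped orbital of angular momentum $\ell$ they found $\eta_H/\nb=-\ell/2$, up to an interaction correction, where $\nb$ is the mean density. They proposed vortex dipoles and sound waves as probes. Their analysis assumes that the cyclotron frequency $\omega_c$ far exceeds the trap scale $U$ and the interaction scale $\Eint$, although they note that all three are comparable in experiments. They left three problems open: how to measure $\eta_H$ directly, whether the state survives Landau level mixing, and what $\eta_H$ is for the strip-shaped orbital, where their estimate diverges.

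Here we address all three. Our first result is a measurement formula. Take $N$ particles with mean total angular momentum $L_z$ in a circular trap, and add the rotating quadrupolar potential $\delta V$ of Eq.~\eqref{eq:drive} below, with small amplitude $u$ and frequency $\omega$. Let $\cE(\omega)=\int\delta V\,n\,d^2r$ be the overlap of this potential with the imaged density. Then, with $\hbar=1$,
\be
\frac{\eta_H(\omega)}{\nb}=-\frac{L_z}{2N}+\frac{\cE(\omega)-\cE(-\omega)}{8N\omega|u|^2}\,.
\label{eq:main}
\ee
This is exact in linear response for any interaction strength, Landau level mixing, temperature and statistics. The first term is the expression used by MGS. The second vanishes at low frequency if the trap stays fixed during the strain, and is of the same order as the first if the trap deforms with the fluid.

Our second result is a criterion under which an LLL superfluid is the ground state of the unprojected Hamiltonian. Under this criterion a ring has $L_z=N\ell$ exactly for all large $N$, so the value $-\ell/2$ receives no correction from interactions or Landau level mixing. Our third result concerns a strip of length $L_y$ and root mean square width $\sigma$. Its Hall viscosity is
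\be
\frac{\eta_H}{\nb}=\frac{1}{2l_B^2}\,\frac{d(L_y^2\sigma^2)}{d(L_y^2)}\,,
\label{eq:strip}
\ee
where $l_B$ is the magnetic length. This is the mean-field value, and we bound the many-body correction uniformly in $L_y$.

Section~\ref{sec:2} defines the states and their viscosity, and explains why vortices and sound cannot serve as the probes. Section~\ref{sec:3} gives the protocols and predictions. The derivations are in Section~\ref{sec:4}, with some estimates deferred to appendices, and Section~\ref{sec:5} discusses what remains open.

\section{Hall viscosity in trapped LLL superfluids}
\label{sec:2}

\subsection{LLL superfluids with Landau level mixing}
\label{sec:states}

In the rotating frame, $N$ bosons of mass $m$ in two dimensions have the Hamiltonian
\be
H=\sum_\alpha\left[\frac{\pi_\alpha^2}{2m}+V(\mathbf r_\alpha)\right]+\sum_{\alpha<\beta}W(\mathbf r_\alpha-\mathbf r_\beta)\,,
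\label{eq:H}
\ee
where $\pi=p-\mathcal A$ and $\nabla\times\mathcal A=B=m\omega_c=1/l_B^2$. The trap $V\ge0$ is smooth and grows without bound away from the cloud. The interaction $W$ is isotropic and nonnegative, with nonnegative Fourier transform and integral $g$. Our many-body ground state results take $W$ bounded and continuous. The mean-field results also allow $W=g\delta$.

The mean-field energy of a condensate $\psi$ with $\int|\psi|^2=N$ is
\be
E[\psi]=\Big\langle\psi\Big|\frac{\pi^2}{2m}+V\Big|\psi\Big\rangle+\frac12\int|\psi|^2\,(W*|\psi|^2)\,.
\ee
We consider two condensates $\phi$, with flow velocities $v$:
\begin{align}
\text{ring:}\quad&\mathcal A=\tfrac B2(-y,x),&\phi&=f(r)e^{i\ell\varphi},&v&=\frac{\ell}{mr}-\frac{\omega_cr}{2}\,,\\
\text{strip:}\quad&\mathcal A=(0,Bx),&\phi&=f(x),&v&=-\omega_cx\,.
\end{align}
For the ring, $V$ is circular and $\ell\ge1$. For the strip, $V$ is an even function of $x$, the coordinate $y$ has period $L_y$, and $W$ is periodized. In each case $f>0$ minimizes $E$ among functions of the stated form. Writing $n=f^2$, we have
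\be
\heff\,\phi=\mu\phi\,,\qquad\heff=\frac{\pi^2}{2m}+\Veff\,,\qquad\Veff=V+W*n\,.
\ee
As $\omega_c\to\infty$ these become the LLL orbitals of MGS. We keep the name LLL superfluid when $f$ contains higher Landau levels.

Whether $\phi$ beats all other states, including those with vortices in the cloud, can be decided by two conditions on the transverse profile.
\begin{itemize}
\item[(A)] The region where $\Veff<\mu-\omega_c/2$ is a single interval of $r$ or $x$. This holds whenever $\Veff$ has a single well.
\item[(B)] The net current, $\int nv\,dr$ or $\int nv\,dx$, vanishes.
\end{itemize}
Condition (B) is automatic for the strip. For the ring it fixes the trap radius, and corresponds to choosing an integer $\ell$ in the trap model of MGS. In Section~\ref{sec:stab} we prove the following.

\emph{If (A) and (B) hold, then $\phi$ is the unique minimizer of $E$ up to a phase. It is also the ground state of $\heff$, with a gap $\Delta>0$. For bounded $W$, the many-body ground state has on average at most $NW(0)/2\Delta$ particles outside $\phi$.}

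No small parameter enters this statement. Earlier results on such ``giant vortex'' states are variational~\cite{FZ} or concern asymptotic regimes of fast rotation~\cite{CRY}.

\subsection{Viscosity in the presence of a trap}
\label{sec:def}

Following Ref.~\cite{BGR}, we apply a uniform strain $\Lambda$ with $\det\Lambda=1$ by replacing $\pi$ with $\Lambda^{-T}\pi$ and $W(\mathbf r)$ with $W(\Lambda\mathbf r)$. The trap can be treated in two ways, which we label by $\kappa$.
\begin{itemize}
\item \emph{Fixed trap}, $\kappa=0$. We replace $V(\mathbf r)$ with $V(\Lambda\mathbf r)$, so that the trap keeps its physical shape. This is the response that MGS calculate. For a ring, a slow strain of this kind only relabels coordinates.
\item \emph{Comoving trap}, $\kappa=1$. We leave $V(\mathbf r)$ unchanged in the strained coordinates. The cloud is then physically deformed, and the stress is the momentum flux of the atoms alone.
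\end{itemize}
We treat both. Write $\Lambda_{ij}=\delta_{ij}+u_{ij}$ with $u_{ij}$ symmetric and traceless, and set $u=u_{xx}+iu_{xy}$, $z=x+iy$ and $\pi_\pm=\pi_x\pm i\pi_y$. For a circular trap, $H$ changes at first order by $-\re(\bar u\,\cT)$, where the integrated stress $\cT=T_{xx}-T_{yy}+2iT_{xy}$ is
\be
\cT=\sum_\alpha\frac{\pi_{+,\alpha}^2}{m}-\sum_{\alpha<\beta}z_{\alpha\beta}^2\frac{W'(r_{\alpha\beta})}{r_{\alpha\beta}}-(1-\kappa)\sum_\alpha z_\alpha^2\frac{V'(r_\alpha)}{r_\alpha}\,.
\label{eq:T}
\ee
Hall viscosity is the term
\be
\langle\cT\rangle=4iN\frac{\eta_H}{\nb}\,\dot u\,,\qquad\text{so that}\qquad\langle T_{xy}\rangle=N\frac{\eta_H}{\nb}\,(\dot u_{xx}-\dot u_{yy})\,.
\label{eq:const}
\ee
With this sign a filled LLL has $\eta_H/\nb=1/4$. The ratio $\eta_H/\nb$ does not depend on the area assigned to the cloud.

For a rotating strain, $u\propto e^{i\omega t}$, we use the retarded response functions
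\be
\chi_{XY}(\omega)=i\int_0^\infty dt\,e^{-i\omega t-0^+t}\,\langle[X(t),Y^\dagger]\rangle\,.
\ee
The induced stress is $u\chi_{\cT\cT}/2$ plus a contact term that does not depend on $\omega$. Elasticity and shear viscosity contribute only to the even part of $\re\chi_{\cT\cT}$, so the nondissipative Hall viscosity is
\be
\frac{\eta_H(\omega)}{\nb}=-\frac{\re[\chi_{\cT\cT}(\omega)-\chi_{\cT\cT}(-\omega)]}{16N\omega}\,.
\label{eq:kubo}
\ee
For a nondegenerate ground state, the limit $\omega\to0$ is the adiabatic curvature of Ref.~\cite{ASZ}. We write $\eta_H$ for this limit.

\subsection{Vortices and sound in the effective theory}
\label{sec:hydro}

MGS propose an effective action in which $\ell$ couples the superfluid to the spin connection and to an external magnetic field. Their dipole simulation is performed in flat space with no field, where both couplings vanish. With signs chosen so that the energy is positive, what remains is
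\be
\mathcal L=-n\,\partial_t\theta-\frac{n}{2m}|\nabla\theta|^2-\frac{1}{2m_*}|\nabla\sqrt n|^2-\frac{U\ell^2}{\nb}n^2\,.
\label{eq:L}
\ee
Here $\ell$ only sets the compressibility, and the Lagrangian is invariant under reflections. A vortex and an antivortex that start as mirror images in a line therefore remain mirror images. Their midpoint stays on that line, and the dipole does not rotate. Linearizing Eq.~\eqref{eq:L} gives $\omega^2=c_s^2k^2+k^4/4mm_*$, which contains no Hall viscosity.

To see how the Hall stress drops out, write the edge current as $\mathcal J^i=\lambda\,\varepsilon^{ij}\partial_jn$, with constant $\lambda$, and let $\mathbf v=\nabla\theta/m$. The continuity equation gives $\partial_t\mathcal J^i=-\partial_k(\mathcal J^iv^k+\lambda n\,\varepsilon^{ij}\partial_jv^k)$. We also have $\partial_k(v^i\mathcal J^k)=-\partial_k(\lambda n\,\varepsilon^{kj}\partial_jv^i)$. Adding the two,
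\be
\partial_t\mathcal J^i+\partial_k\Big[\mathcal J^iv^k+v^i\mathcal J^k+\lambda n\big(\varepsilon^{ij}\partial_jv^k+\varepsilon^{kj}\partial_jv^i\big)\Big]=0\,.
\label{eq:cancel}
\ee
For irrotational flow the last term is the Hall stress. Thus the parity-odd terms in the momentum equation cancel among themselves. This is a form of the gyroviscous cancellation known from plasmas and odd fluids~\cite{Gyro}.

When MGS take the divergence of the Hall stress, the term in which $\partial_k$ acts on $n$ is left out. The equation they integrate numerically therefore differs from the one implied by their action. For a single vortex, the missing term cancels the only term in their radial equation that is odd in the winding. Their shift of the sound speed comes from a separate, first-order hydrodynamics, in which the Hall stress also acts on the edge velocity. In the linearized equations this amounts to changing $1/m_*$, which is a free parameter. A measurement of $\eta_H$ thus requires a different probe.

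\section{Experimental realization in rotating BECs}
\label{sec:3}

\subsection{Setup: ring and channel traps}
\label{sec:traps}

Let $n_0$ be the peak density. The following statements are proved in Appendix~\ref{app:traps}.

A strip is held by $V=m\omega_0^2x^2/2$. Set $\tilde\omega^2=\omega_c^2+\omega_0^2$. Conditions (A) and (B) hold if
\be
2gn_0\,(\tilde\omega+2gn_0)<\omega_0^2\,.
\label{eq:stripcond}
\ee
An example is $\omega_0=\omega_c=4gn_0$. Some restriction of this kind is necessary, because in the LLL limit the strip has a roton instability at $gn_0\sim\omega_0^2/\omega_c$~\cite{SS}. Equation~\eqref{eq:stripcond} has the same scaling.

A ring is held by the quadratic plus quartic trap
\be
V=U(s-s_0)^2\,,\qquad s=r^2/2l_B^2\,.
\label{eq:hat}
\ee
For $s_0=\ell+3/2$, its projection to the LLL is the trap model of MGS, up to a constant. Condition (A) holds if
\be
5\mu\,gn_0<U\omega_cs_0\quad\text{and}\quad\mu\le Us_0^2/4\,.
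\label{eq:ringcond}
\ee
We measure the interaction by the mean-field shift of the LLL orbital,
\be
\Eint=\frac{gN}{4\pi l_B^2}\,\frac{(2\ell)!}{4^\ell(\ell!)^2}\,.
\ee
\emph{For any positive values of $\omega_c$, $U$ and $\Eint$, and every sufficiently large $\ell$, there is an $s_0$ for which (A) and (B) both hold.} This includes the regime $\omega_c\sim U\sim\Eint$ raised by MGS.

\subsection{Observable signatures}

\subsubsection{A ring under a rotating deformation}

Add to the trap the potential
\be
\delta V=-\re(\bar u\,z^2)\left[\kappa\,\frac{V'(r)}{r}-\frac m2\,\omega(\omega+\omega_c)\right],\qquad u\propto e^{i\omega t}.
\label{eq:drive}
\ee
The first term stretches the trap into an ellipse, and the second is a saddle. The pattern rotates at angular speed $\omega/2$ relative to the rotating frame. One ramps it on slowly, away from resonances, images the density, and evaluates $\cE(\omega)=\int\delta V\,n\,d^2r$. Repeating this with $\omega\to-\omega$ gives $\eta_H(\omega)$ through Eq.~\eqref{eq:main}. Only density images and the known applied potentials are used. No model of the interaction is needed, and the response does not have to be separated into Landau level transitions.

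The same experiment determines $L_z$. Since $\chi_{\cT\cT}$ decays at high frequency, the second term of Eq.~\eqref{eq:main} tends there to $L_z/2N$. This limit is the familiar measurement of angular momentum by the quadrupole sum rule~\cite{ZS}.

For a fixed trap we prove the following in Section~\ref{sec:quant}. \emph{Let $W=w/(N-1)$, with $w$ fixed and bounded, and let (A) and (B) hold in the corresponding mean-field problem. For all sufficiently large $N$ the ground state of $H$ is unique, its gap is bounded below independently of $N$, and}
\be
L_z=N\ell\,,\qquad\frac{\eta_H}{\nb}=-\frac\ell2\qquad(\kappa=0)
\label{eq:quant}
\ee
\emph{hold exactly.} In particular there is no shift of order $1/N$. The shift found by MGS comes from modes of angular momentum above $2\ell$, whose pairing partners do not exist in the LLL.

For a comoving trap the second term of Eq.~\eqref{eq:main} survives. Appendix~\ref{app:ring} evaluates it in closed form for contact interactions, in the LLL limit of mean-field theory. For $\Eint\to0$ the result is
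\be
\frac{\eta_H}{\nb}=\frac{3-2\ell}{16}\qquad(\kappa=1)\,.
\label{eq:comov}
\ee
The choice of $\kappa$ therefore matters at leading order in $\ell$.

\subsubsection{The width of a strip}

In Eq.~\eqref{eq:strip}, $\sigma^2$ is the variance of $x$ in the state $\phi$. The derivative is taken at fixed $N$, with $\omega_0\propto L_y^\kappa$. Lengthening the strip lowers its line density $N/L_y$, so the derivative can be found from equilibrium images at different atom numbers and trap frequencies.

For contact interactions the atom number alone suffices. Rescaling $x$ in the equation for $f$ shows that $m\tilde\omega\sigma^2$ depends only on $\beta=(gN/L_y)\sqrt{m/2\pi\tilde\omega}$. Define $a=\partial\ln\sigma/\partial\ln N$. Then $\partial\ln\sigma/\partial\ln\tilde\omega=-(1+a)/2$, and Eq.~\eqref{eq:strip} becomes
\be
\frac{\eta_H}{\nb}=\frac{\sigma^2}{2l_B^2}\left[1-a-\kappa\,\frac{\omega_0^2}{2\tilde\omega^2}(1+a)\right].
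\label{eq:width}
\ee
To first order in $\beta$ the energy per particle is $\tilde\omega(1+\beta)/2$. Its derivative with respect to $\tilde\omega$ equals $m\tilde\omega\sigma^2$, which gives $\sigma^2=(1+\beta/2)/2m\tilde\omega$. For a fixed trap, therefore,
\be
\frac{\eta_H}{\nb}=\frac{\omega_c}{4\tilde\omega}\left[1+\frac\beta4+O(\beta^2)\right].
\ee
In the LLL limit both choices of $\kappa$ give $1/4$, the known value for one LLL orbital~\cite{ASZ}. No interactions are needed to make the result finite.

\section{Derivation from the many-body Hamiltonian}
\label{sec:4}

\subsection{Stress response from density response}

We first derive Eq.~\eqref{eq:main}. We need only that $V$ and $W$ are isotropic and differentiable, and that the unperturbed state is stationary and rotationally invariant. The method is to use a Ward identity, as Refs.~\cite{BGR,Huang} do for homogeneous systems. Here the trap force must be kept.

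Let $Q=\sum_\alpha z_\alpha^2$. The Heisenberg equations are $m\dot z=\pi_+$ and $\dot\pi_+=-i\omega_c\pi_++F_+$, where $F_+$ is the complex force from $V$ and $W$. Since $[z,\pi_+]=0$, we have $m\dot Q/2=\sum z\pi_+$. Differentiating again and comparing with Eq.~\eqref{eq:T} gives the tensor virial identity
\be
\cT=\frac m2\big(\ddot Q+i\omega_c\dot Q\big)+\kappa\sum z^2\frac{V'(r)}{r}\,.
\ee
For any real $\omega$ this can be written as $\cT=O+\dot G-i\omega G$, with
\begin{align}
O&=\sum z^2\left[\kappa\frac{V'(r)}{r}-\frac m2\omega(\omega+\omega_c)\right],\\
G&=\sum z\pi_++\frac{im}{2}(\omega+\omega_c)\,Q\,.
\end{align}
Put $D=\dot G-i\omega G$. Integration by parts in time shows that, for any operator $X$,
\be
\chi_{DX}(\omega)=-i\langle[G,X^\dagger]\rangle\,,\qquad\chi_{XD}(\omega)=i\langle[X,G^\dagger]\rangle\,.
\ee
It follows that
\be
\chi_{\cT\cT}(\omega)=\chi_{OO}(\omega)+i\langle[O,G^\dagger]\rangle-i\langle[G,\cT^\dagger]\rangle\,.
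\label{eq:ward}
\ee

We need only the parts of the commutators that depend on $\omega$. From $[z,\pi_-]=2i$,
\be
[Q,G^\dagger]=4i\sum r^2\,,\qquad[Q,\cT^\dagger]=\frac{4i}{m}\sum\{z,\pi_-\}\,.
\ee
Now $\{z,\pi_-\}=m\,dr^2/dt-2i(x\pi_y-y\pi_x)$, and the time derivative has zero mean. Also $\langle\sum(x\pi_y-y\pi_x)\rangle=L_z-\frac B2\langle\sum r^2\rangle$. Up to a constant, the last two terms of Eq.~\eqref{eq:ward} are therefore
\be
2m\omega(\omega+\omega_c)\Big\langle\sum r^2\Big\rangle+4\omega\left(L_z-\frac B2\Big\langle\sum r^2\Big\rangle\right).
\ee
The part of this that is odd in $\omega$ is $4\omega L_z$.

Finally, the potential in Eq.~\eqref{eq:drive} adds $-(\bar uO+uO^\dagger)/2$ to $H$. By rotational invariance it induces $\langle O\rangle=u\chi_{OO}/2$, so that $\cE(\omega)=-\frac12|u|^2\re\chi_{OO}(\omega)$. Substituting Eq.~\eqref{eq:ward} in Eq.~\eqref{eq:kubo} gives Eq.~\eqref{eq:main}.

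As a check, take free particles in the LLL, in a weak comoving trap $m\omega_0^2r^2/2$. Let $b$ be the guiding center ladder operator and $\epsilon_0=\omega_0^2/\omega_c$. Then $H=\epsilon_0\sum b^\dagger b$ and $O=(2\epsilon_0-\omega)\sum b^{\dagger2}$, which gives $\chi_{OO}=(2\epsilon_0-\omega)(4L_z+2N)$. The angular momentum cancels in Eq.~\eqref{eq:main}. This leaves the bulk value $\eta_H/\nb=1/4$ for any occupation of the orbitals, although $L_z/N$ grows with the size of the droplet.

\subsection{Stability of the condensate}
\label{sec:stab}

We now prove the statement of Section~\ref{sec:states}. Let $\xi=r$ and $j=r$ for the ring, and $\xi=x$ and $j=1$ for the strip. Define $F(\xi)$ as the integral of $nv$ from the lower end of the range of $\xi$. The key step is the pointwise bound
\be
0\le F\le\frac{n}{2m}\,.
\label{eq:F}
\ee
The use of such a bound to exclude vortices is due to Correggi, Rougerie and Yngvason~\cite{CRY}; see also Ref.~\cite{CR}. What we add is that it follows from (A) and (B) alone, by comparison with the LLL orbital.

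By (B), $F$ vanishes at both ends of the range. Since $v$ changes sign once, from positive to negative, $F\ge0$. For the upper bound, note that $f$ obeys
\be
-\frac{(jf')'}{2mj}+\left(\frac{mv^2}{2}+\Veff\right)f=\mu f\,.
\label{eq:profile}
\ee
The LLL profile, $f_0=r^\ell e^{-Br^2/4}$ or $f_0=e^{-Bx^2/2}$, satisfies $f_0'=mvf_0$. It solves Eq.~\eqref{eq:profile} with $\Veff=0$ and $\mu=\omega_c/2$. The Wronskian $Y=j(f'f_0-ff_0')$ vanishes at both ends, and
\be
Y'=2mj\,ff_0\left(\Veff-\mu+\frac{\omega_c}{2}\right),\qquad\left(\frac{n}{2m}-F\right)'=\frac{f\,Y}{mjf_0}\,.
\ee
By (A), $Y$ is first nondecreasing, then decreasing, then nondecreasing. It is therefore nonnegative up to some point and nonpositive after it. Hence $n/2m-F$ rises and then falls. It vanishes at both ends, so it is nonnegative, which proves Eq.~\eqref{eq:F}. The upper bound is strict at large $\xi$, because $Y'>0$ and $Y<0$ there.

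The operator $\heff$ conserves angular momentum for the ring and $p_y$ for the strip. A state in a given sector can be written as $\psi=\phi\,\zeta(r)e^{iq\varphi}$ or $\psi=\phi\,\zeta(x)e^{iky}$. For the ring set $k=q/r$, so that $jk$ is constant in both cases. It suffices to consider smooth $\zeta$ of compact support. Using Eq.~\eqref{eq:profile} and dropping the factor $2\pi$ or $L_y$,
\begin{align}
\langle\psi|\heff-\mu|\psi\rangle&=\int d\xi\,jn\left[\frac{|\zeta'|^2+k^2|\zeta|^2}{2m}+kv|\zeta|^2\right]\nonumber\\
&\ge\int d\xi\,j\left(\frac{n}{2m}-F\right)\big(|\zeta'|^2+k^2|\zeta|^2\big)\ge0\,.
\label{eq:cost}
\end{align}
In the second line we integrated $nv=F'$ by parts and used $|k(|\zeta|^2)'|\le|\zeta'|^2+k^2|\zeta|^2$. The lowest eigenfunction of each sector has no nodes, so the inequality is strict for it when $k\ne0$. For $k=0$ the lowest eigenfunction is $\phi$, and it is nondegenerate. The spectrum of $\heff$ is discrete, so $\phi$ is its ground state and there is a gap $\Delta>0$.

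For any $\psi$ with $\int|\psi|^2=N$, put $\delta n=|\psi|^2-n$. Then
\be
E[\psi]-E[\phi]=\langle\psi|\heff-\mu|\psi\rangle+\frac12\int\delta n\,(W*\delta n)\,.
\label{eq:diff}
\ee
The last term is nonnegative because $W$ has nonnegative Fourier transform. Thus $\phi$ is the unique minimizer, and the Hessian of $E$ is bounded below by a positive constant on the states orthogonal to $\phi$.

For bounded $W$ we apply the same positivity to $\delta n=\sum_\alpha\delta(\mathbf r-\mathbf r_\alpha)-n$, as in Ref.~\cite{Seiringer}. This gives the operator inequality
\be
H\ge E[\phi]+\sum_\alpha(\heff-\mu)_\alpha-\frac{NW(0)}{2}\,.
\label{eq:onsager}
\ee
The product state has energy at most $E[\phi]$. Any state of equal or lower energy therefore satisfies
\be
\Delta\,\langle N_{\rm ex}\rangle\le\Big\langle\sum_\alpha(\heff-\mu)_\alpha\Big\rangle\le\frac{NW(0)}{2}\,,
\label{eq:depl}
\ee
where $N_{\rm ex}$ counts the particles outside $\phi$. This completes the proof.

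\subsection{Exact quantization for the ring}
\label{sec:quant}

We use Theorems 2.1 and 2.2 of Lewin, Nam, Serfaty and Solovej~\cite{LNSS}, which allow a magnetic field. For $W=w/(N-1)$ with bounded $w$, they have two hypotheses:
\begin{itemize}
\item[(i)] The mean-field problem with $W=w/N$ has a unique minimizer up to a phase, and its Hessian is bounded below by a positive constant.
\item[(ii)] States within a fixed energy of the ground state have a condensate fraction that tends to one as $N\to\infty$.
\end{itemize}
The conclusions are as follows. The Bogoliubov Hamiltonian $H_B$ has a simple, isolated lowest eigenvalue. The low-lying eigenvalues of $H-E[\phi]$ converge to those of $H_B$. Once the condensed particles are removed, the ground state of $H$ converges in norm to the ground state $\Phi$ of $H_B$.

Hypothesis (i) follows from Eq.~\eqref{eq:diff}. For (ii), replacing $w/N$ by $w/(N-1)$ only raises $H$, while the product state then has energy exactly $E[\phi]$. By Eq.~\eqref{eq:onsager}, a state within energy $R$ of the ground state has $\Delta\langle N_{\rm ex}\rangle\le R+w(0)/2$. So for large $N$ the ground state is unique and has a gap bounded away from zero.

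Removing the condensed particles turns $\hat L_z-N\ell$ into an integer-valued operator $M$, the sum of $\hat l_z-\ell$ over the excited particles. It commutes with $H_B$. To find its value in $\Phi$, replace $w$ by $\tau w$ and $V$ by $V+(1-\tau)W*n$, with $0\le\tau\le1$. This leaves $\phi$ and $\Veff$ unchanged, so the theorems apply for every $\tau$. Since $H_B$ is linear in $\tau$ and its lowest eigenvalue stays simple and isolated, $\Phi$ varies continuously. At $\tau=0$ it is the vacuum, and hence $M\Phi=0$ for all $\tau$.

The ground state of $H$ is an eigenstate of $\hat L_z$, because it is unique. If its eigenvalue differed from $N\ell$, its image would be orthogonal to $\Phi$. For large $N$ this contradicts convergence in norm, so $L_z=N\ell$. For $\kappa=0$ the operator $O$ is proportional to $\omega$. The gap then gives $\cE=O(\omega^2)$, and Eq.~\eqref{eq:main} reduces to Eq.~\eqref{eq:quant}.

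This argument used (A) and (B) only to show that $\phi$ is the gapped ground state of $\heff$. That property persists under small changes of $s_0$, on which $\Veff$ depends continuously. Equation~\eqref{eq:quant} therefore holds on an interval of trap radii.

\subsection{The strip}

Parametrize the strain by a stretch $\epsilon$ and a shear $\gamma$, so that the physical coordinates are $e^{-\epsilon}x$ and $e^{\epsilon}(y+\gamma x)$. The strained kinetic energy is
\be
\frac{1}{2m}\left[e^{2\epsilon}(\pi_x-\gamma\pi_y)^2+e^{-2\epsilon}\pi_y^2\right].
\ee
The shear respects both the trap and the periodicity in $y$. It is generated by
\be
K=\sum_\alpha\left(xp_y-\frac B2x^2\right)_\alpha ,
\ee
since conjugation by $e^{i\gamma K}$ sends $\pi_x\to\pi_x-\gamma\pi_y$ and $y\to y+\gamma x$, and leaves $x$ and $\pi_y$ unchanged. Thus $H(\epsilon,\gamma)=e^{i\gamma K}H(\epsilon,0)e^{-i\gamma K}$ for either choice of $\kappa$. At $\gamma=0$ the physical shear stress is
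\be
T_{xy}=-e^{-2\epsilon}\,\partial_\gamma H=e^{-2\epsilon}\,\dot K\,.
\ee

Now stretch the strip slowly. The system follows the lowest state with zero total $p_y$. As usual in adiabatic response, we take this state to be nondegenerate. To first order in $\dot\epsilon$, the stress is $e^{-2\epsilon}\dot\epsilon\,\partial_\epsilon\langle K\rangle$. We compare this with Eq.~\eqref{eq:const}, where $\dot u_{xx}-\dot u_{yy}=-2\dot\epsilon$. Passing to physical coordinates multiplies $K$ by $e^{2\epsilon}\propto L_y^2$. With $K$ now written in these coordinates, we obtain the exact relation
\be
\frac{\eta_H}{\nb}=-\frac1N\,\frac{d\big(L_y^2\langle K\rangle\big)}{d(L_y^2)}\,.
\label{eq:exactstrip}
\ee
It is the counterpart, for a compressible gas, of the momentum polarization formulas for quantum Hall states~\cite{Mom}. In the condensate $p_y=0$ and $\langle K\rangle=-NB\sigma^2/2$, which gives Eq.~\eqref{eq:strip}.

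A long strip has soft phonons and $\Delta\to0$, so the bound on $N_{\rm ex}$ does not control the correction. We show in Appendix~\ref{app:strip} that Eq.~\eqref{eq:stripcond} nevertheless implies
\be
\left|\frac{\langle K\rangle}{N}+\frac{B\sigma^2}{2}\right|\le C\left(\sqrt{W(0)}+W(0)\right).
\label{eq:Kbound}
\ee
The constant $C$ depends on the transverse mean-field problem, but not otherwise on $N$ or $L_y$.

Integrate Eq.~\eqref{eq:exactstrip} over a stretch by any fixed factor, along which Eq.~\eqref{eq:stripcond} holds. \emph{The average of $\eta_H/\nb$ with respect to $L_y^2$ then differs from the same average of Eq.~\eqref{eq:strip} by $O(\sqrt{W(0)}+W(0))$, uniformly in $L_y$.} In particular it stays finite as $L_y\to\infty$ at fixed line density. If the line density grows while the mean field $W*n$ is held fixed, then $W(0)\propto L_y/N$ and the error vanishes as $(N/L_y)^{-1/2}$.

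\section{Discussion}
\label{sec:5}

We have expressed the Hall viscosity of a trapped rotating gas through density images, and evaluated it for ring and strip condensates without projecting to the LLL. Equation~\eqref{eq:main} makes no use of condensation. It applies equally to vortex lattices averaged over orientation and to fractional quantum Hall droplets, and so supplies a probe of the full Hall viscosity for the interacting systems that Ref.~\cite{Nardin} leaves open.

The ground state results have a narrower scope. They are many-body statements for bounded, positive definite interactions, and mean-field statements for contact interactions. The many-body bound for the strip applies to averages over a finite stretch. For a ring with a comoving trap we have evaluated Eq.~\eqref{eq:main} only in the LLL limit. Conditions (A) and (B) are sufficient, and we have not located the true phase boundary.

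On the experimental side, Eq.~\eqref{eq:stripcond} requires a transverse trap. It does not cover strips that are released at critical rotation and go on to crystallize~\cite{MIT}. For large $\ell$ the two terms of Eq.~\eqref{eq:main} can nearly cancel when the trap is comoving, and we have not estimated the imaging precision this demands. The strip, where a width and its dependence on atom number suffice, appears to be the simpler place to start.

\appendix

\section{Conditions (A) and (B) in explicit traps}
\label{app:traps}

\subsection{Strip}

Equation~\eqref{eq:profile} and $\Veff\ge0$ give $n''\ge2ff''\ge-4m\mu n_0$. Since $W\ge0$,
\be
\Veff''\ge m\omega_1^2\,,\qquad\omega_1^2\equiv\omega_0^2-4\mu\,gn_0\,.
\label{eq:convex}
\ee
We have $W*n\le gn_0$, so a Gaussian trial state in Eq.~\eqref{eq:profile} gives $\mu\le\tilde\omega/2+gn_0$. Equation~\eqref{eq:stripcond} therefore implies $\omega_1^2>0$. Then $\Veff$ is convex and (A) holds.

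\subsection{Ring}

The Hessian matrix of $n$ has eigenvalues $n''$ and $n'/r$. Use Eq.~\eqref{eq:profile}, the relation $mv=(\ell-s)/r$, and $2f'^2-2ff'/r\ge-n/2r^2$. These give
\be
n''\ge n\left\{\frac Bs\left[(\ell-s)^2-\frac14\right]-4m\mu\right\}\ge-5m\mu n_0\,.
\ee
In the last step, the square bracket is negative only when $s>1/2$, and $\mu\ge\omega_c/2$. Similarly $\nabla^2n\ge-4m\mu n_0$, and integrating from the origin gives $n'/r\ge-2m\mu n_0$. Every second directional derivative of $W*n$ is therefore at least $-5m\mu gn_0$.

For the trap in Eq.~\eqref{eq:hat}, $V''(r)=2UB(3s-s_0)\ge mU\omega_cs_0$ when $s\ge s_0/2$. The first inequality in Eq.~\eqref{eq:ringcond} makes $\Veff$ convex in this region. The second gives $\Veff\ge\mu$ outside it. Together they imply (A).

Now fix $\omega_c$, $U$ and $\Eint$, and let $\ell\to\infty$. Then $gN/l_B^2=O(\ell^{1/2})$. Let $\rho(s)=2\pi l_B^2n/N$ be the probability density of $s$, and let brackets denote averages over $\rho$. The energy per particle is
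\be
\frac EN=\omega_c\int s\,[(\sqrt\rho)']^2ds+\frac{\omega_c}{4}\left\langle\frac{(s-\ell)^2}{s}\right\rangle+U\langle(s-s_0)^2\rangle+e_{\rm int}\,,
\label{eq:ringE}
\ee
with $0\le e_{\rm int}\le gn_0/2$. Restrict $s_0$ to $|s_0-\ell|\le\ell^{2/3}$. A trial bump of width $\ell^{1/4}$ centered on $s_0$ makes the four terms of order $\ell^{1/2}$, $\ell^{1/3}$, $\ell^{1/2}$ and $\ell^{1/4}$ at most. Hence $\mu\le2E/N=O(\ell^{1/2})$, and for the minimizer each term of Eq.~\eqref{eq:ringE} is $O(\ell^{1/2})$.

The net current is proportional to $\langle\ell/s\rangle-1$, and
\be
\ell\left(\Big\langle\frac\ell s\Big\rangle-1\right)=\left\langle\frac{(s-\ell)^2}{s}\right\rangle-\langle s-s_0\rangle-(s_0-\ell)=-(s_0-\ell)+O(\ell^{1/2})\,.
\ee
This has opposite signs at $s_0=\ell\pm\ell^{2/3}$. The minimizing profile is unique, because the energy is strictly convex in $n$, and so it varies continuously with $s_0$. There is thus an $s_0$ at which (B) holds.

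At that point $\langle1/s\rangle=1/\ell$, and the Cauchy-Schwarz inequality gives
\be
\max\rho\le\int\sqrt\rho\,|(\sqrt\rho)'|\,ds\le\left(\frac{\mu}{\ell\omega_c}\right)^{1/2}=O(\ell^{-1/4})\,.
\ee
Hence $gn_0=O(\ell^{1/4})$ and $\mu gn_0=O(\ell^{3/4})$, while $s_0/\ell\to1$. Both inequalities in Eq.~\eqref{eq:ringcond} hold for large $\ell$.

\section{A ring with a comoving trap in the LLL}
\label{app:ring}

Take $W=g\delta$, $s_0=\ell+3/2$ and $\kappa=1$, and let $\omega_c\to\infty$ at fixed $U$, $\Eint$ and $\omega$. The matrix elements of $O$ stay bounded in this limit, so transitions between Landau levels drop out of $\chi_{OO}$. Among the LLL orbitals $|k\rangle$, the trap has energies $U(k-\ell)^2$ up to a constant, and
\be
\langle k+2|O|k\rangle=\sqrt{(k+1)(k+2)}\,\big[U(4k-4\ell+6)-\omega\big]\,.
\ee
Define $b_+^2=(\ell+1)(\ell+2)$ and $b_-^2=\ell(\ell-1)$. The two relevant matrix elements are $o_+=b_+(6U-\omega)$ and $o_-=-b_-(2U+\omega)$.

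Write the driven condensate as $\sqrt N\,(|\ell\rangle+\bar ux_+|\ell+2\rangle+ux_-|\ell-2\rangle)$. For orbitals with $k_1+k_2=k_3+k_4=k$, the overlap integral is $k!/(4\pi l_B^2\,2^k\sqrt{k_1!k_2!k_3!k_4!})$. The linearized Gross-Pitaevskii equation then reads
\be
\begin{pmatrix}A_+-\omega&\Eint b_-/b_+\\ \Eint b_-/b_+&A_-+\omega\end{pmatrix}\begin{pmatrix}x_+\\x_-\end{pmatrix}=\frac12\begin{pmatrix}o_+\\o_-\end{pmatrix},
\ee
where
\be
A_+=4U+\frac{\ell-1}{\ell+2}\Eint\,,\qquad A_-=4U+\frac{2\ell-3}{2\ell-1}\Eint\,.
\ee
The signal is $\cE=-N|u|^2(o_+x_++o_-x_-)$. Differentiating at $\omega=0$ gives
\be
\cE'(0)=2N|u|^2\big(b_+x_++b_-x_--x_+^2+x_-^2\big)\,.
\ee
With $x_\pm=b_\pm c_\pm$, Eq.~\eqref{eq:main} becomes
\be
\frac{\eta_H}{\nb}=-\frac\ell2+\frac12\Big[b_+^2\,c_+(1-c_+)+b_-^2\,c_-(1+c_-)\Big]\,,
\ee
where $c_\pm$ solve
\be
A_+c_++\Eint\frac{b_-^2}{b_+^2}\,c_-=3U\,,\qquad\Eint c_++A_-c_-=-U\,.
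\ee
For $\Eint=0$ we have $c_+=3/4$ and $c_-=-1/4$, which gives Eq.~\eqref{eq:comov}. For $\ell=1$ the mode $x_-$ is absent, and $\eta_H/\nb=1/16$ independently of the interaction.

\section{Fluctuations in a long strip}
\label{app:strip}

Here we prove Eq.~\eqref{eq:Kbound}. Take $\omega_1$ from Eq.~\eqref{eq:convex} and set $\omega_c'=(\omega_c^2+\omega_1^2)^{1/2}$. The same $f$ solves Eq.~\eqref{eq:profile} if we replace $\omega_c$ by $\omega_c'$ and $\Veff$ by $\Veff-m\omega_1^2x^2/2$. The new potential is still convex, so Eq.~\eqref{eq:F} applies to the new problem and gives $(\omega_c'/\omega_c)F\le n/2m$. Inserting this in Eq.~\eqref{eq:cost}, with $\delta=1-\omega_c/\omega_c'>0$, we find
\be
\heff-\mu\ge\delta\left(\frac{p_y^2}{2m}+h_\perp-\mu\right),\qquad h_\perp=\frac{p_x^2}{2m}+\frac{m\omega_c^2x^2}{2}+\Veff\,.
\ee
The one-dimensional operator $h_\perp$ has ground state $f$, lowest eigenvalue $\mu$, and a gap that does not depend on $L_y$.

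Let brackets denote averages per particle in the lowest state with zero total $p_y$. The product state lies in this sector, so Eq.~\eqref{eq:depl} applies. It shows that $\langle p_y^2\rangle/2m$ and $\langle h_\perp-\mu\rangle$ are each at most $W(0)/2\delta$.

Let $\Pi$ project onto the functions of $x$ orthogonal to $f$. The gap of $h_\perp$ and the inequality $x^2\le2h_\perp/m\omega_c^2$ imply that $\Pi$ and $\Pi x^2\Pi$ are each bounded by a constant times $h_\perp-\mu$. By the Cauchy-Schwarz inequality,
\begin{align}
|\langle x^2\rangle-\sigma^2|&\le\sigma^2\langle\Pi\rangle+2\sigma\langle\Pi x^2\Pi\rangle^{1/2}+\langle\Pi x^2\Pi\rangle\,,\\
|\langle xp_y\rangle|&\le\langle x^2\rangle^{1/2}\langle p_y^2\rangle^{1/2}\,.
\end{align}
Both right-hand sides are $O(\sqrt{W(0)}+W(0))$, with constants fixed by $h_\perp$ and $\delta$. This proves Eq.~\eqref{eq:Kbound}.

\end{document}
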